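\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
\Large\textbf{CRITERION OF REGULARITY FOR INFLATIONARY COSMOLOGY
IN GAUGE THEORIES OF GRAVITATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip
\noindent{\small
\textbf{Abstract.} Homogeneous isotropic models with scalar fields and gravitating
matter are studied by means of the generalized cosmological Friedmann equations of
gauge theories of gravitation with negative parameter $\beta$. Two explicit
conditions on the equation of state are proved to be necessary and sufficient for all
flat, open and closed models, with all non-negative potentials, to exist for all time
and to be geodesically complete. The restriction $\frac13\rho<p\le\rho$ proposed
earlier is neither necessary nor sufficient for this. Under the two conditions every
flat or open model bounces with bounded energy density. For matter with constant
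$p/\rho>\frac13$, completeness extends to potentials with $\inf V>-1/(4|\beta|)$, and
this constant cannot be lowered.}

\section{Introduction}

A theory of gravitation solves the problem of cosmological singularity only if
regularity holds for all its physically admissible solutions, and not just for
selected ones. In general relativity (GR) the Hawking--Penrose theorems stand in the
way \cite{HE}. They also indicate what has to be proved in a modified theory: the
solutions must exist for all time, and their geodesics must be complete.

In Poincar\'e and metric-affine gauge theories of gravitation (GTG), homogeneous
isotropic models obey the generalized cosmological Friedmann equations (GCFE) of
Minkevich \cite{M80,MG00}. These contain one parameter $\beta$, which enters through
$Z=1-\beta(\rho-3p)$. For a scalar field and radiation, singular solutions lying on
the bound $Z=0$ were discussed in \cite{M03a,V03}. In \cite{M03} Minkevich added matter
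with constant $w=p/\rho$, $\frac13<w\le1$, and took $\beta<0$. He found that the
solutions on the bound are then finite for potentials such as $\phi^2$ and $\phi^4$,
and concluded that all inflationary models are regular in the metric and the Hubble
parameter if $\frac13\rho<p\le\rho$ at extreme conditions. This conclusion was later
stated for general equations of state satisfying energy dominance \cite{M06}, and
supported numerically \cite{MG06}; see also \cite{V04}. These arguments rest on the
behaviour of solutions on and near the bound. They do not exclude an escape of the
field to infinity in finite time, and they do not treat geodesics.

The same equations arise in quadratic Palatini $f(\mathcal R)$ gravity, with
$Z=df/d\mathcal R$. There, bounces were classified for a single fluid with constant
$w$ \cite{BOS} and studied further in \cite{BO,K}, and singularities at a finite scale
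factor were described in \cite{SSBW}. We know of no proof in either setting that all
models with a scalar field and a fluid are complete.

In this paper we find exactly which matter makes all models regular for all potentials
$V\ge0$. For a fluid with density $\rho_m$, pressure $p_m$ and $c_s^2=dp_m/d\rho_m$,
the conditions are
\begin{gather*}
\tfrac32(3c_s^2-1)(\rho_m+p_m)+\max\{|\beta|^{-1}+\rho_m-3p_m,\,0\}>0
\quad\text{at all densities},\\
R^4\rho_m\to\infty\quad\text{as the scale factor } R\to0 .
\end{gather*}
The number of scalar fields, the growth of the potential and the initial data are
arbitrary. Section 2 puts the GCFE in a form that is nonsingular at $Z=0$. Section 3
derives bounds that do not involve the shape of the potential. Section 4 proves the
criterion and applies it to negative potentials and to particular equations of state.

\section{Cosmological equations of GTG}

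Let $\beta<0$. We measure energy densities in units of $|\beta|^{-1}$, time and the
scale factor in units of $(3|\beta|M_p^2/8\pi)^{1/2}$, and scalar fields in units of
$(3M_p^2/8\pi)^{1/2}$. With $T=\rho-3p$, $Z=1+T$ and $k=0,\pm1$, the GCFE read
\begin{align}
\frac{k}{R^2}+\Big[\frac{d}{dt}\ln\big(R\sqrt Z\big)\Big]^2
&=\frac{\rho+\frac14T^2}{Z},\label{g1}\\
\frac1R\frac{d}{dt}\Big[R\frac{d}{dt}\ln\big(R\sqrt Z\big)\Big]
&=-\frac{\rho+3p-\frac12T^2}{2Z}.\label{g2}
\end{align}
As in \cite{M03}, we work in the region $Z\ge0$, which contains the limit of GR. The
torsion and nonmetricity functions satisfy $S-\frac14Q=-\dot Z/(4Z)$.

The scalar fields $\phi$ take values in a complete finite-dimensional Riemannian
manifold, which is the real line for one field. Their potential is smooth, and
\begin{equation}
V+\tfrac14\ge\delta>0.\label{delta}
\end{equation}
Non-negative potentials correspond to $\delta=\frac14$. The fields do not interact
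directly with the gravitating matter, so that, with $H=\dot R/R$,
\begin{equation}
\rho=\tfrac12\dot\phi^2+V+\rho_m,\qquad p=\tfrac12\dot\phi^2-V+p_m,\qquad
\frac{D\dot\phi}{dt}+3H\dot\phi=-\nabla V.\label{field}
\end{equation}
The matter is specified by a smooth, positive, non-increasing function $\rho_m(R)$ on
$0<R<\infty$. Its pressure follows from energy conservation,
$\rho_m+p_m=-\frac13R\,d\rho_m/dR\ge0$. This covers every smooth equation of state
with $-\rho_m<p_m\le\mathrm{const}\cdot\rho_m$, and finite mixtures of such fluids.
We put
\begin{equation}
x=R^2,\quad M(x)=x^2\rho_m,\quad T_m=\rho_m-3p_m=\frac{2M_x}{x},\quad
B=x\frac{dT_m}{dx},\label{matter}
\end{equation}
where a subscript $x$ denotes a derivative. For a single fluid,
$B=\frac32(3c_s^2-1)(\rho_m+p_m)$.

By a \emph{solution} we mean $C^2$ functions $R>0$ and $\phi$ that satisfy
(\ref{field}), for which $Z\ge0$ has only isolated zeros and
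(\ref{g1})--(\ref{g2}) hold where $Z>0$. Motions along the bound $Z=0$ are treated
separately in Section 4. A solution is \emph{regular} if it extends to all real $t$
with a smooth, geodesically complete Robertson--Walker metric.

Let a prime denote $d/d\eta$, where $dt=R\,d\eta$, and put $a=\pm R\sqrt Z$. Where
$Z>0$, Eqs.~(\ref{g1})--(\ref{g2}) are equivalent to
\begin{align}
a'^2+ka^2&=x^2\big(\rho+\tfrac14T^2\big),\label{con}\\
a''+ka&=\tfrac12a(a^2-x).\label{acc}
\end{align}
At a zero of $Z$ the right side of (\ref{con}) equals $x^2(\rho+\frac14)>0$, so $|a'|$
has the same nonzero limit from both sides. We reverse the sign of $a$ at each zero.
Then $a$ is $C^1$, hence $C^2$ by (\ref{acc}), and both equations hold everywhere.
Conversely, (\ref{con}) makes the zeros of $a$ simple, so (\ref{con})--(\ref{acc})
with $a^2=xZ$ give back a solution. Continuation of a conformally related scale factor
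through zero is a familiar device in other cosmological models \cite{KPVTV,BFT}.

The estimates will be expressed through
\begin{equation}
s=\tfrac12a^2=\tfrac12xZ,\qquad G=x^2\big(\rho+\tfrac14\big),\qquad Y=G-sx .
\end{equation}
The conservation law $\rho'=-\frac32(\rho+p)x'/x$ is equivalent to either of the
relations
\begin{equation}
G'=sx',\qquad Y'=-xs'.\label{law}
\end{equation}
Since $xT=2s-x$, Eq.~(\ref{con}) becomes
\begin{equation}
a'^2=Y+s^2-2ks.\label{con2}
\end{equation}
From (\ref{law}) we also obtain the identity
\begin{equation}
\big(a'^2+2ks-Y-s^2\big)'=2a'\big[a''+ka-\tfrac12a(a^2-x)\big].\label{prop}
\end{equation}
Thus (\ref{acc}) preserves (\ref{con}), and (\ref{con}) implies (\ref{acc}) where
$a'\ne0$.

\section{General properties of solutions}

We impose on the matter the two conditions
\begin{align}
&B+\max\{4\delta+T_m,\,0\}>0\quad\text{for all }x>0,\tag{I}\\
&M(x)\to\infty\quad\text{as }x\to0.\tag{II}
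\end{align}
For $\delta=\frac14$ they are the conditions stated in the Introduction.

Condition (I) governs the local behaviour. In terms of the momentum
$\Pi=R^3\dot\phi$, the relation $a^2=xZ$ reads
\begin{equation}
a^2=F(x,\phi,\Pi)\equiv x(1+4V+T_m)-\Pi^2/x^2.\label{F}
\end{equation}
Where (\ref{F}) holds, the quantity $Z+\dot\phi^2=1+4V+T_m$ is non-negative and at
least $4\delta+T_m$. Therefore
\begin{equation}
A\equiv F_x=Z+3\dot\phi^2+B\ge B+\max\{4\delta+T_m,\,0\}>0.\label{A}
\end{equation}
By the implicit function theorem, the points $(a,a',\phi,\Pi,x)$ with $x>0$ that
satisfy (\ref{F}) form a manifold $\mathcal M$, on which $x$ is locally a smooth
function of the other variables. Equation (\ref{acc}), together with
\begin{equation}
\phi'=\Pi/x,\qquad D\Pi/d\eta=-x^2\nabla V,\label{ham}
\end{equation}
defines a smooth vector field on $\mathcal M$. The solutions are its integral curves
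that satisfy (\ref{con}). So they are smooth, also at $Z=0$, and they can be continued
as long as they stay in a compact subset of $\mathcal M$. Differentiation of (\ref{F})
gives
\begin{equation}
H=\frac{zu-3\dot\phi\cdot\nabla V}{A},\qquad z=\frac aR,\quad u=\frac{a'}{x}.\label{H}
\end{equation}
The two signs of $zu$ correspond to the $H_\pm$-solutions of \cite{M03}. That the
denominator is harmless when $B\ge0$ was noted in \cite{M06}.

Condition (II) governs the global behaviour. Define a parameter $\tau$ by
\begin{equation}
d\tau=\frac{R\,dt}{\sqrt{1+R^2}}=\frac{x\,d\eta}{\sqrt{1+x}}.
\end{equation}
The metric is geodesically complete if $\tau$ runs over the whole real line
(cf.~\cite{San}). Indeed, a geodesic with affine parameter $\lambda$ has comoving speed
$\ell/R^2$ and $(dt/d\lambda)^2=\epsilon+\ell^2/R^2$, where $\epsilon=0,\pm1$ and
$\ell\ge0$ is constant. Hence $|d\tau/d\lambda|\le\max\{1,\ell\}$. On a finite interval
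of $\lambda$, the geodesic and its tangent therefore stay in a compact set.

Consider a solution on $t_0\le t<t_+$, where $t_+\le\infty$. We establish three of its
properties. Besides (\ref{law}), (\ref{con2}) and (II), we use only
\begin{equation}
\rho+p\ge0,\qquad G\ge\delta x^2,\qquad G\ge M(x).\label{ineq}
\end{equation}
Below, $C$ denotes various finite constants.

\medskip\noindent
(a) \emph{If $s$ is bounded, then $G$, $x$ and $1/x$ are bounded.}

Let $s\le s_*$. The inequality $\delta x^2\le Y+sx$ gives
\begin{equation}
x\le s_*/\delta+\sqrt{\max\{Y,0\}/\delta}.\label{xup}
\end{equation}
By (\ref{con2}), $a'^2\ge Y-1$. On any interval where $Y>1$, the function $a$ is
therefore monotonic, and the total variation of $s$ is at most $2s_*$. On such an
interval, (\ref{law}) and (\ref{xup}) give $|(\sqrt Y)'|\le C|s'|$, where $C$ depends
only on $s_*$ and $\delta$. A maximal such interval begins either at $t_0$ or at a
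point where $Y=1$. Hence $Y$ is bounded above, however many times $a$ oscillates. Then
$x$ is bounded by (\ref{xup}), and so is $G=Y+sx$. Finally, $M(x)\le G$ and (II) keep
$x$ away from zero.

\medskip\noindent
(b) \emph{If $s'>0$ and $s\to\infty$, then $y=-Y/s^2$ eventually stays above a positive
constant.}

Take $s$ as the independent variable, so that $dY/ds=-x<0$. Suppose that $Y$ never
becomes negative. Then $\int^\infty x\,ds<\infty$, so $sx\to0$ along a sequence of
values $s\to\infty$. Along this sequence $x\to0$, while $M(x)\le Y+sx$ stays bounded.
This contradicts (II), so $y$ becomes positive. Wherever $s>0$, Eq.~(\ref{law}) gives
\begin{equation}
y'=\Big(\frac xs-2y\Big)\frac{s'}{s},\qquad
\frac xs-2y=\frac{2G-sx}{s^2}=\frac{3x^2(\rho+p)}{2s^2}\ge0.\label{y}
\end{equation}
Thus $y$ does not decrease, which proves (b).

\medskip\noindent
(c) \emph{If $\tau$ is bounded as $t\to t_+$, then $s$ is bounded.}

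For $c>0$, let $D_c$ be the region $s\ge1$, $y\ge c$. There
$0<\delta x^2\le G=s(x-ys)\le sx$, and therefore
\begin{equation}
cs\le x\le s/\delta,\qquad \rho+\tfrac14\le s/x\le1/c.\label{D}
\end{equation}
In $D_c$, Eq.~(\ref{con2}) gives $a'^2\le3s^2$, whence $|s'|/s\le\sqrt{6s}$. By
(\ref{D}), $d\tau/d\eta\ge c\sqrt{s/(1+c)}$. Using also (\ref{y}), we obtain in $D_c$
\begin{equation}
\Big|\frac{d\ln s}{d\tau}\Big|\le\frac{\sqrt{6(1+c)}}{c},\qquad
\Big|\frac{dy}{d\tau}\Big|\le\frac1\delta\Big|\frac{d\ln s}{d\tau}\Big|.\label{lip}
\end{equation}
At a point where $s\ge4$ and $s'=0$ we have $a'=0$, so $y=1-2k/s\ge\frac12$. Suppose
that such points accumulate at $t_+$. Start from one for which the remaining interval
of $\tau$ is small enough. By (\ref{lip}) the solution can no longer leave $D_{1/4}$,
and $s$ is bounded.

Otherwise, near $t_+$ we have $s'\ne0$ whenever $s\ge4$. If $s$ were unbounded, there
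would be such a time with $s>4$ and $s'>0$, after which $s$ would increase to infinity.
By (b), the solution would eventually stay in some $D_c$. Then (\ref{lip}) bounds $s$,
a contradiction. This proves (c).

\section{Analysis of regularity of inflationary models}

We first show that (I) and (II) make every solution regular. Suppose that $\tau$ is
bounded towards the future on a maximally extended solution. By (c) and (a), the
quantities $s$, $G$, $x$ and $1/x$ are bounded, so the remaining intervals of $t$ and
$\eta$ are finite. The velocity is bounded because $\dot\phi^2\le2G/x^2$. As the field
space is complete, $\phi$ stays in a compact set. The momentum $\Pi$ is bounded, and so
is $a'$ by (\ref{con2}). The solution thus stays in a compact subset of $\mathcal M$
and can be continued, which is a contradiction. Time reversal gives the same conclusion
in the past. Hence $\tau$ runs over the real line. So does $t$, because $d\tau\le dt$,
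and the solution is regular.

For the converse we take $\delta=\frac14$ and one scalar field. Suppose that (I) fails
at some $x_0$. Then the number $v$ defined by $4v=-(1+T_m+B)|_{x_0}$ is non-negative.
Take $k=0$, $V\equiv v$ and constant $\phi$. Now $Z=1+4v+T_m$ and $F=xZ$ depend only on
$x$, and
\[
F_x=Z+B,\qquad F_x(x_0)=0,\qquad Z(x_0)=-B(x_0)\ge0 .
\]
The function $F$ is unbounded above as $x\to\infty$, since $2M_x=F-(1+4v)x$ and $M>0$.
The right side of (\ref{con}) is a positive function $W(x)$. By (\ref{prop}), on every
interval where $F>0$ and $F_x\ne0$ there are solutions with
\begin{equation}
x'=\pm2\sqrt{FW}/F_x .\label{quad}
\end{equation}
There are two cases.

In the first case, $x_0$ can be chosen with $B(x_0)<0$, so that $F(x_0)>0$. Being
unbounded, $F$ is not constant on the component of $\{F>0\}$ that contains $x_0$. This
component therefore contains an interval where $F_x\ne0$, with an end point where
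$F_x=0$ and $F>0$. One of the solutions (\ref{quad}) reaches this point in finite time,
with $|H|\to\infty$.

In the second case, $B=0$ at every point where (I) fails. Then the left side of (I) is
nowhere negative. Since $B=xZ_x$ and $Z\ge1+T_m$, it follows that
\begin{equation}
xZ_x+\max\{Z,0\}\ge0\quad\text{for all }x.\label{weak}
\end{equation}
Here $Z=Z_x=0$ at $x_0$. Let $x_1\ge x_0$ be the largest number such that $Z=0$ on
$[x_0,x_1]$; it exists because $F$ is unbounded. Then $Z=Z_x=0$ at $x_1$. Applying
(\ref{weak}) on both sides of $x_1$ gives $Z_{xx}(x_1)=0$, so $F=O(|x-x_1|^3)$.

By (\ref{weak}), $Z$ cannot become negative to the right of $x_1$, and $F_x\ge0$ there.
The choice of $x_1$ then gives $F>0$ for $x>x_1$. Moreover $F_x>0$ there, because at a
zero of $F_x$ condition (I) would fail with $B=-Z<0$. On the contracting solution
(\ref{quad}), $\sqrt F$ decreases at the rate $\sqrt W$. It therefore reaches $x_1$ at a
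finite time $\eta_1$, and $\eta_1-\eta\le C(x-x_1)^{3/2}$. Hence $x'$ and $H$ are
unbounded. In both cases there is a singular solution, so (I) is necessary.

Now suppose that (I) holds and (II) fails. We claim that, for a finite $M_0$,
\begin{equation}
M\to M_0,\qquad xM_x\to0\qquad(x\to0).\label{M0}
\end{equation}
If $1+T_m>0$ everywhere, then $x(1+T_m)=x+2M_x$ is positive, and it is increasing by
(I). So $M_x$ is bounded near zero, and (\ref{M0}) follows. Otherwise
$T_m(x_2)\le-1$ for some $x_2$. By (I), $B>0$ wherever $T_m\le-1$, so $T_m$ is negative
and increasing on $(0,x_2]$. Then $M$ is monotonic there, and it has a finite limit
because (II) fails. The second part of (\ref{M0}) follows from
\[
M(x/2)-M(x)=\frac12\int_{x/2}^{x}\xi\,|T_m(\xi)|\,d\xi\ge\frac38\,x|M_x(x)| .
\]

We now prescribe a singular scale factor and recover the potential from it, as Ellis
and Madsen did in GR \cite{EM}. For any $k$, put $x=\eta^2$ and solve (\ref{acc}) near
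$\eta=0$ with $a(0)=1$. Define $s=\frac12a^2$ and $G=a'^2+ka^2+sx-s^2$. Then $G'=sx'$ by
(\ref{acc}). Choose $a'(0)$ so large that $G(0)>M_0$. For small $\eta>0$, set
\begin{equation}
\begin{aligned}
\tfrac12x^2\dot\phi^2&=\tfrac13\big[2(G-M)+xM_x-sx\big],\\
x^2\big(V+\tfrac14\big)&=\tfrac13\big[G-M-xM_x+sx\big].
\end{aligned}\label{rec}
\end{equation}
By (\ref{M0}), both right sides have positive limits as $\eta\to0$. Hence $V>0$ for
small $\eta$, and with $\dot\phi>0$ the product $\eta\phi'=x\dot\phi$ tends to a
positive constant. So $\phi$ maps a small interval $(0,\eta_2]$ diffeomorphically onto a
half-line $(-\infty,\phi_2]$. Equation (\ref{rec}) then defines a smooth positive
function $V(\phi)$ on this half-line, which we extend to the real line.

Equations (\ref{rec}) say exactly that $x^2(\rho+\frac14)=G$ and $x(1+T)=a^2$. Thus
(\ref{con}) holds. The relation $G'=sx'$ is the total conservation law, and it yields
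the field equation because the matter is conserved separately and $\dot\phi\ne0$. We
have a solution with $R=\sqrt{2t}$, which is singular at $t=0$. Hence (II) is necessary
as well, and we have proved the following.

\medskip\noindent
\textbf{Theorem 1.} \emph{Let $\beta<0$. All flat, open and closed solutions of the
GCFE, for any number of scalar fields and all smooth potentials $V\ge0$, are regular if
and only if the matter satisfies} (I) \emph{with $\delta=\frac14$ and} (II).
\emph{If either condition fails, there is a singular flat solution with one field.}
\medskip

The particular solutions on the bound $Z=0$ considered in \cite{M03} are also complete
under (I) and (II). They are the integral curves on $\mathcal M$ with $a\equiv0$, for
which (\ref{con}) is dropped. By (\ref{law}), $G$ is constant on them. By (\ref{ineq})
and (II), $x$ and $1/x$ are then bounded, and so is $\dot\phi$. Hence they exist for all
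time, with $\tau$ unbounded in both directions. The same follows for any history glued
from finitely many pieces of the two kinds.

For flat and open models we can say more. Let $k\le0$ and $V\ge0$, and assume (I) and
(II). Equation (\ref{con}) gives $a'^2\ge M(x)>0$, so $a$ is monotonic. Suppose that it
is bounded in one time direction. By (a), $x$ then stays in a compact interval of
positive values. So $|a'|$ has a positive lower bound over an infinite interval of
$\eta$, which is impossible. Thus $a$ runs over the real line, and $Z$ vanishes exactly
once. By (b), the solution lies in some $D_c$ for large $|t|$. Now (\ref{D}) shows that
$R\to\infty$, while $\rho$ and $Z=2s/x$ stay bounded. So does $p=\frac13(\rho+1-Z)$.

Suppose in addition that $V\to\infty$ at infinity of the field space, and that the
matter is a finite mixture with constant $w_i>-1$. Then $\phi$ stays in a compact set.
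The functions $T_m$, $B$ and $xB_x$ tend to zero as $x\to\infty$. They are therefore
bounded along the solution, and $A$ has a positive lower bound by (\ref{A}). The
quantities $z$ and $u$ are bounded, since $z^2=Z$ and $u^2=\rho+\frac14T^2-kZ/x$. Hence
$H$ is bounded by (\ref{H}). To bound $\dot H$, differentiate (\ref{H}) and use
(\ref{field}) together with
\[
\dot z=u-Hz,\qquad \dot u=\tfrac12z(z^2-1)-kz/x-2Hu,\qquad \dot B=2HxB_x .
\]
All the resulting terms are bounded. This gives our second result.

\medskip\noindent
\textbf{Theorem 2.} \emph{Under} (I) \emph{and} (II), \emph{every flat or open solution
with $V\ge0$ meets the bound $Z=0$ exactly once, and $R\to\infty$ as $t\to\pm\infty$.
The functions $1/R$, $\rho$ and $p$ are bounded on the whole time axis. If also
$V\to\infty$ at infinity and the matter is a finite mixture with constant $w_i>-1$, then
$H$, $\dot H$ and hence the Riemannian curvature are bounded.}
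\medskip

At the time $t_b$ when $Z=0$ we have $\dot z=u\neq0$, so
$S-\frac14Q\simeq-1/[2(t-t_b)]$. The divergence of torsion or nonmetricity noted in
\cite{M03} thus occurs exactly once in each of these models, as a simple pole.

We turn to negative potentials, which were left aside in \cite{M03}. The proof of
sufficiency holds for every $\delta>0$. For a mixture with constant $w_i\ge\frac13$, at
least one of which exceeds $\frac13$, condition (II) holds and
\[
B=\tfrac32\sum_i(3w_i-1)(1+w_i)\rho_i>0 .
\]
So (I) holds for every $\delta$, and every potential with $\inf V>-\frac14$ is
admissible.

To see that $-\frac14$ cannot be lowered, take $k=0$, one field, and one fluid with
constant $w>\frac13$. Let $U=V+\frac14$ vanish at $\phi=0$, with
$dV/d\phi\le-\mu<0$ nearby. On every solution
\begin{equation}
4U=Z+\dot\phi^2+(3w-1)\rho_m>0.\label{U}
\end{equation}
The formula $A=Z+3\dot\phi^2+B$ gives $A\ge4U$ and $A\ge2|z\dot\phi|$, so the local
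description of Section 3 remains valid. For small $U$, Eq.~(\ref{U}) also gives
$u^2=\rho+\frac14-\frac12Z+\frac14Z^2\le CU$. By (\ref{field}) and (\ref{H}),
\[
\ddot\phi=\Big|\frac{dV}{d\phi}\Big|\Big(1-\frac{9\dot\phi^2}{A}\Big)
-\frac{3zu\dot\phi}{A}.
\]
Where $3\dot\phi=\sqrt U$ and $U$ is small, we therefore have
$\ddot\phi\ge\frac34\mu-C\sqrt U>0$ and $\dot U<0$. So the inequality
$3\dot\phi>\sqrt U$ is preserved in time. It holds for initial data with small
$\phi<0$, $Z=0$, $\dot\phi=\sqrt{2U}$ and $(3w-1)\rho_m=2U$. For this solution
$\dot U\le-\frac13\mu\sqrt U$. If it existed for all future time, $U$ would reach zero,
contrary to (\ref{U}). In the original units, the result is as follows.

\medskip\noindent
\textbf{Theorem 3.} \emph{For matter with constant $w>\frac13$, all solutions are
regular for every smooth potential with $\inf V>-1/(4|\beta|)$. Every potential of one
field that crosses the value $-1/(4|\beta|)$ with nonzero slope admits singular flat
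solutions.}
\medskip

Two examples illustrate Theorem 1. For a single fluid,
$d\ln M/d\rho_m=(3p_m-\rho_m)/[3\rho_m(\rho_m+p_m)]$, so (II) is equivalent to
\begin{equation}
\int^{\infty}\frac{3p_m-\rho_m}{\rho_m(\rho_m+p_m)}\,d\rho_m=+\infty .\label{int}
\end{equation}
Consider the equations of state
\begin{equation}
p_m=\frac{\rho_m}{3}\Big[1+\frac{1}{\ln^{\sigma}(e+\rho_m)}\Big],\qquad\sigma>0 .
\end{equation}
All of them satisfy $\frac13\rho_m<p_m\le\rho_m$. For $\sigma\le1$ the difference
$3p_m-\rho_m$ has a positive derivative with respect to $\rho_m$, so $B>0$. Also
(\ref{int}) holds, and all models are regular. For $\sigma>1$ the integral converges, and
singular models exist. The restriction of \cite{M03} is therefore not sufficient. It is
not necessary either, since any constant $w>1$ is allowed.

Next, consider dust of density $\rho_d$, stiff matter with $p_1=\rho_1>0$, and any
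amount of radiation. Condition (II) holds, and the ratio $\nu=\rho_1/\rho_d^2$ is
constant. Here $T_m=\rho_d-2\nu\rho_d^2$ and $B=6\nu\rho_d^2-\frac32\rho_d$, so (I)
becomes
\[
\max\big\{1-\tfrac12\rho_d+4\nu\rho_d^2,\;6\nu\rho_d^2-\tfrac32\rho_d\big\}>0
\quad\text{for all }\rho_d>0 .
\]
The first expression takes its minimum $1-1/(64\nu)$ at $\rho_d=1/(16\nu)$, where the
second is negative. In the original units, all models with $V\ge0$ are thus regular
exactly when
\begin{equation}
\rho_1>\tfrac1{64}\,|\beta|\,\rho_d^2 .
\end{equation}
Mixtures that violate this inequality still obey energy dominance and have
$p_m>\frac13\rho_m$ at high density. Nevertheless they admit solutions whose Hubble
parameter diverges in finite time.

\section{Conclusion}

For $\beta<0$, conditions (I) and (II) characterize the matter for which the GCFE have
only regular solutions, whatever the non-negative potential. Condition (I) prevents a
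divergence of the Hubble parameter at finite density. Condition (II) prevents a collapse
of the scale factor. For constant $\frac13<w\le1$ this proves the regularity asserted in
\cite{M03} and strengthens it to geodesic completeness. The result extends to $w>1$, to
several fields, and to all potentials with $\inf V>-1/(4|\beta|)$.

The criterion concerns all potentials at once, so matter that violates it may still
give regular models for a particular potential. We have not decided the borderline case
$\inf V=-1/(4|\beta|)$, and we claim no bound on the density of closed models that is
uniform in time. Finally, regularity here refers to the metric of exactly isotropic
models. The pole of torsion or nonmetricity at $Z=0$ remains, and in the Palatini theory
shear and inhomogeneous perturbations were found to diverge there \cite{BO,K}.

\end{document}
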